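\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ro}{\mathbb R}
\newcommand{\rr}[1]{\mathbb R^{#1}}
\newcommand{\zz}[1]{\mathbb Z^{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\conesupp}{\operatorname{conesupp}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}

\title[Microlocal operators and the Gabor wave front set]{Microlocal operators and frames for the Gabor wave front set}
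\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Weyl symbols $a \in \cS'(\rr{2d})$ whose operators do not enlarge the Gabor wave front set. For these symbols we prove
\begin{equation*}
WF_G(a^w(x,D)u) \subseteq \overline{WF_G(u)\cap \Sigma(a)}, \quad u \in \cS'(\rr d),
\end{equation*}
where $\Sigma(a)$ is the set of directions in which $a$ fails to decay rapidly. Equality is attained for every such symbol and every prescribed $WF_G(u)$. We also characterize the families of Schwartz functions, in particular the frames, whose coefficients define the Gabor wave front set. For Gabor systems on a lattice the condition is the frame property. For Gaussians on a separated subset of the plane we find a sharp density threshold at the scale $\sqrt{\log |z|}$.
\end{abstract}

\maketitle

\section{Introduction}

The global wave front set of H\"ormander \cite{Hormander} records the directions of the phase space in which a tempered distribution fails to be a Schwartz function. Rodino and Wahlberg \cite{RW} brought it into time-frequency analysis, under the name \textit{Gabor wave front set} and with the notation $WF_G(u)$; see \cite{RT} for a survey. They proved two basic facts about it. The first is that $WF_G(u)$ can be read off from the decay, in cones, of the coefficients of $u$ in a Gabor frame with a Schwartz window on a lattice $\alpha \zz d \times \beta \zz d$. The second, their main result, is the inclusion
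\begin{equation}\label{RWinclusion}
WF_G(a^w(x,D)u) \subseteq WF_G(u) \cap \conesupp(a), \quad u \in \cS'(\rr d), \quad a \in S_{0,0}^0.
\end{equation}
Here $S_{0,0}^0$ consists of the symbols with bounded derivatives of all orders, and $\conesupp(a)$ is the set of directions in which the support of $a$ reaches infinity.

Versions of \eqref{RWinclusion} have since been obtained for modulation space and Sobolev regularity \cite{CNR,SW}, and for anisotropic wave front sets \cite{RW2}. The most general tool that we know of is the propagation theorem for Schwartz kernels in \cite{Hormander}, extended by Wahlberg in \cite[Theorem~4.4]{Wahlberg}. It assumes that the Gabor wave front set of the kernel avoids the two coordinate subspaces of the product phase space. These results give sufficient conditions. Our purpose is to find the necessary and sufficient ones, for both facts above.

Let $\psi$ be the standard Gaussian, let $\Pi(z)$ be the phase space shift by $z \in \rr{2d}$, and let $k_a(z,w) = (a^w(x,D)\Pi(w)\psi,\Pi(z)\psi)$ be the Gabor matrix of a symbol $a \in \cS'(\rr{2d})$. We shall prove that $a^w(x,D)$ acts on $\cS'(\rr d)$ without enlarging $WF_G$ \textit{if and only if} the following two conditions hold:
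\begin{align}
& \forall N \ \exists M: \quad |k_a(z,w)| \lesssim \min\big( \eabs{z}^{-N}\eabs{w}^M, \, \eabs{z}^M \eabs{w}^{-N} \big), \tag{M1} \label{M1} \\
& \forall \ep>0 \ \forall N: \quad |k_a(z,w)| \lesssim \eabs{z}^{-N}\eabs{w}^{-N} \quad \mbox{when} \quad \Big| \frac z{|z|} - \frac w{|w|} \Big| \geq \ep. \tag{M2} \label{M2}
\end{align}
Such a symbol is automatically smooth. Let $\Sigma(a)$ be the set of $z_0 \neq 0$ such that $|a(z_n)| \geq |z_n|^{-N}$ for some $N$ and some sequence $z_n \to \infty$ whose directions tend to that of $z_0$. Then \eqref{RWinclusion} improves to
\begin{equation}\label{newinclusion}
WF_G(a^w(x,D)u) \subseteq \overline{WF_G(u) \cap \Sigma(a)}, \quad u \in \cS'(\rr d).
\end{equation}
Moreover, for each of these symbols and each closed cone $K$ there is $u \in L^2(\rr d)$ with $WF_G(u)=K$ and equality in \eqref{newinclusion}. Thus the class of symbols cannot be enlarged, and the right hand side cannot be replaced by a smaller set depending only on $a$ and $WF_G(u)$. The inclusion is stronger than \eqref{RWinclusion} already for $a \in S_{0,0}^0$. The class of symbols goes beyond the kernel theorem, and in fact no condition on the wave front set of the symbol, or of the kernel, can describe it.

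Concerning the first fact, Boiti, Jornet and Oliaro \cite{BJO} recently showed that the Gabor frame may be replaced by a rapidly decreasing perturbation of it, or by certain nonstationary Gabor frames. They left open the problem of characterizing the frames that produce the Gabor wave front set. Their setting comprises a scale of ultradifferentiable classes, of which we treat the Schwartz class only. In that case we give a necessary and sufficient condition, valid for any family $\{e_\lam\}_{\lam \in \Lam} \subseteq \cS(\rr d)$ indexed by any set $\Lam \subseteq \rr{2d}$. It consists of two decay estimates and an approximation property.

The approximation property may be hard to check, so we also give explicit criteria. It is automatic for tempered tight frames that satisfy the decay estimates. It also holds for frames in which $e_\lam$ is concentrated within the distance
\begin{equation}\label{introscale}
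o\big( |\lam| / \log |\lam| \big)
\end{equation}
of $\lam$, and here $o$ cannot be replaced by $O$. On a lattice, the frame hypothesis of \cite{RW} turns out to be necessary. On other sets it is not. For the Gaussian window and a separated set $\Lam \subseteq \rr 2$, what matters is the lower density of $\Lam$ in discs of radius $C\sqrt{\log |z|}$ centered at $z$, for large $C$. The Gabor wave front set is recovered if this density exceeds $1/2\pi$, and is not recovered if it is below $1/2\pi$. At the critical value both cases occur, and there we have no geometric criterion. The model for this result is the density theorem of Lyubarskii, Seip and Wallst\'en \cite{Lyubarskii,Seip,SeipW}. Weighted inequalities on sets that are not sampling sets have been obtained by Buckley, Marceca and Singer \cite{BMS}.

Section \ref{prelim} fixes the notation. In Section \ref{families} we compare $WF_G(u)$ with the wave front set defined by an arbitrary family. This is used in Section \ref{operators} to prove the results on operators, Theorems \ref{microlocalchar} and \ref{optimalinclusion}. The explicit criteria for frames and Gabor systems are in Section \ref{frames}, and Section \ref{examples} contains the examples that show sharpness.

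\section{Preliminaries}\label{prelim}

We write $\eabs{z}=(1+|z|^2)^{1/2}$, and $B(z,r)$ for the open ball with center $z$ and radius $r$. The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\asymp$ a two-sided one. A function $F$ \textit{decays rapidly} on a set $E$ if $\sup_{z \in E} \eabs{z}^N |F(z)|<\infty$ for all $N \geq 0$. For functions of two variables this refers to joint decay in both.

A \textit{cone} is a subset of $\rr{2d}\setminus\{0\}$ that is invariant under positive dilations. Closures of cones are taken in $\rr{2d}\setminus\{0\}$. With the convention $0/|0|=0$ we put
\begin{equation*}
\theta(z,w) = \Big| \frac{z}{|z|} - \frac{w}{|w|} \Big|, \quad z,w \in \rr{2d}.
\end{equation*}
This is also the meaning of the angular condition in \eqref{M2}. The triangle inequality gives
\begin{equation}\label{angle}
|z-w| \geq \tfrac12 \, \theta(z,w) \max(|z|,|w|).
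\end{equation}
If a closed cone $K$ lies in an open cone $\Gamma$, then $\theta(z,w)$ has a positive lower bound for $z \in K$ and $w \notin \Gamma$.

For $z=(x,\xi)$ let $\Pi(z)f(y)=e^{i\langle y,\xi\rangle}f(y-x)$. The pairing $(\cdot,\cdot)$ of $\cS'$ and $\cS$ extends the $L^2$ inner product. The short-time Fourier transform (STFT) with window $\fy \in \cS\setminus\{0\}$ is $V_\fy u(z)=(u,\Pi(z)\fy)$. We set
\begin{equation*}
\psi(y)=\pi^{-d/4}e^{-|y|^2/2}, \quad V=V_\psi, \quad \| u \|_s = \sup_{z \in \rr{2d}} \eabs{z}^s |Vu(z)|, \quad s \in \ro.
\end{equation*}
The following facts are found in \cite[Chapters~3 and 11]{Grochenig1}. A tempered distribution is in $\cS$ exactly when all the norms $\| \cdot \|_s$ are finite, and these norms define the topology of $\cS$. Each $u \in \cS'$ has $\| u \|_{-m}<\infty$ for some $m \geq 0$. Furthermore
\begin{gather}
(u,f) = (2\pi)^{-d}\int_{\rr{2d}} Vu(w) \, \overline{Vf(w)} \, dw, \quad u \in \cS', \quad f \in \cS, \label{inversion} \\
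|V(\Pi(w)u)(z)| = |Vu(z-w)|, \qquad |V\psi(z)|=e^{-|z|^2/4}. \label{covariance}
\end{gather}
In particular $\| \Pi(w)\psi \|_s \lesssim \eabs{w}^s$ for $s \geq 0$, and
\begin{equation}\label{duality}
|(u,f)| \lesssim \| u \|_{-m} \| f \|_{m+2d+1}.
\end{equation}
By \eqref{inversion}, a series $\sum u_j$ converges in $\cS'$ if $\sum |Vu_j|$ is polynomially bounded.

\begin{defn}
Let $u \in \cS'(\rr d)$. A point $z_0 \neq 0$ lies outside $WF_G(u)$ if $Vu$ decays rapidly on some open cone containing $z_0$.
\end{defn}

By \cite[Sections~3 and 4]{RW}, the same set is obtained with any other window, or with the coefficients in a Gabor frame with a Schwartz window on a lattice $\alpha\zz d \times \beta \zz d$, and it is H\"ormander's global wave front set. By compactness of the sphere, $Vu$ decays rapidly on each closed cone disjoint from $WF_G(u)$. In particular $WF_G(u)=\emptyset$ exactly when $u \in \cS$.

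Our test distributions are sums of wave packets. For a possibly uncountable set $Y$, we let $\ell^1(Y)$ be the Banach space of absolutely summable families on $Y$.

\begin{lem}\label{packets}
Let $K$ be a nonempty closed cone and let $Y \subseteq \rr{2d}$. Suppose that for each $\ep>0$ the set $\{ w \in Y: \inf_{z \in K}\theta(z,w) \geq \ep \}$ is bounded. If $N \geq 0$, $c \in \ell^1(Y)$ and
\begin{equation*}
u_c = \sum_{w \in Y} c_w \eabs{w}^N \Pi(w)\psi,
\end{equation*}
then $u_c \in \cS'$ and $WF_G(u_c)\subseteq K$.
\end{lem}

\begin{proof}
By \eqref{covariance} the series converges in $\cS'$, and
\begin{equation*}
|Vu_c(z)| \leq \| c \|_{\ell^1} \sup_{w \in Y} \eabs{w}^N e^{-|z-w|^2/4}.
\end{equation*}
If $0 \neq z_0 \notin K$, there are an open cone $\Gamma \ni z_0$ and $\ep>0$ such that $\theta(z,w)\geq \ep$ for all $z \in \Gamma$ and all $w \in Y$ outside a bounded set. By \eqref{angle} the supremum decays rapidly on $\Gamma$.
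\end{proof}

For $a \in \cS'(\rr{2d})$, the Weyl operator $a^w=a^w(x,D): \cS \to \cS'$ is defined by $(a^w f,g)=(2\pi)^{-d}(a,W(g,f))$, where
\begin{equation*}
W(g,f)(x,\xi) = \int_{\rr d} g(x+y/2) \, \overline{f(x-y/2)} \, e^{-i\langle y,\xi \rangle} \, dy.
\end{equation*}
Every continuous linear map $\cS \to \cS'$ is of this form, and the formal adjoint of $a^w$ is $\overline a^w$. Let $\Phi(z) = W(\psi,\psi)(z)=2^d e^{-|z|^2}$ and $\J(x,\xi)=(\xi,-x)$. A change of variables shows that $W(\Pi(z)\psi,\Pi(w)\psi)$ is, up to a constant of modulus one, the translate of $\Phi$ by $(z+w)/2$, modulated by $\J(z-w)$. Hence the Gabor matrix $k_a(z,w)=(a^w\Pi(w)\psi,\Pi(z)\psi)$ satisfies the known identity (cf. \cite{Grochenig2})
\begin{equation}\label{gabormatrix}
|k_a(z,w)| = (2\pi)^{-d} \Big| V_\Phi a \Big( \frac{z+w}2, \J(z-w) \Big) \Big|.
\end{equation}
So $k_a$ is polynomially bounded, and \eqref{M1}, \eqref{M2} are conditions on the STFT of the symbol.

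\section{Rapid decay of coefficients in a cone}\label{families}

In this section $\Lam \subseteq \rr{2d}$ is any set and $\cE=\{e_\lam\}_{\lam \in \Lam}$ is any family in $\cS(\rr d)$. For a lattice $\Lam$ the following definition is that of \cite{BJO}.

\begin{defn}
Let $u \in \cS'(\rr d)$. A point $z_0 \neq 0$ lies outside $WF_\cE(u)$ if $\lam \mapsto (u,e_\lam)$ decays rapidly on $\Lam \cap \Gamma$ for some open cone $\Gamma$ containing $z_0$.
\end{defn}

Again the coefficients decay rapidly on $\Lam \cap K$ for each closed cone $K$ disjoint from $WF_\cE(u)$. We treat the two possible inclusions separately. The sufficiency in the first result uses the splitting of integrals familiar from \cite{RW}. The necessity is modeled on the classical fact that a pseudolocal operator has a smooth kernel off the diagonal.

\begin{prop}\label{forward}
We have $WF_\cE(u) \subseteq WF_G(u)$ for all $u \in \cS'(\rr d)$ if and only if the following two conditions hold.
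\begin{itemize}
\item[(L1)] For each $N$ there is $M$ such that $|Ve_\lam(w)| \lesssim \eabs{\lam}^{-N}\eabs{w}^M$ on $\Lam \times \rr{2d}$.
\item[(L2)] For each $\ep>0$, $Ve_\lam(w)$ decays rapidly on $\{ (\lam,w): \theta(\lam,w) \geq \ep \}$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (L1) and (L2). Let $Vu$ decay rapidly on an open cone $\Gamma$, and let $K \subseteq \Gamma$ be a closed cone. By \eqref{inversion},
\begin{equation*}
|(u,e_\lam)| \lesssim \int_\Gamma |Vu(w)| \, |Ve_\lam(w)| \, dw + \int_{\rr{2d}\setminus \Gamma} |Vu(w)| \, |Ve_\lam(w)| \, dw.
\end{equation*}
The first integral decays rapidly on $\Lam$ by (L1). The second decays rapidly on $\Lam \cap K$ by (L2), because $Vu$ is polynomially bounded. This gives the inclusion.

Conversely, assume the inclusion and fix $N \geq 0$. For $u \in \cS$ we have $WF_\cE(u)=\emptyset$, so $\sup_\lam \eabs{\lam}^N|(u,e_\lam)|<\infty$. By the Banach--Steinhaus theorem in $\cS$, this supremum is at most $C\| u \|_M$ for some $C,M \geq 0$. The choice $u=\Pi(w)\psi$ gives (L1).

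Next let $K$ and $K'$ be disjoint nonempty closed cones, and let $u_c$ be as in Lemma \ref{packets} with $Y=K$. Then $WF_\cE(u_c) \subseteq K$. Therefore the continuous functionals
\begin{equation*}
\ell^1(K) \ni c \mapsto \eabs{\lam}^N (u_c,e_\lam) = \sum_{w \in K} c_w \eabs{\lam}^N \eabs{w}^N \overline{Ve_\lam(w)}, \quad \lam \in \Lam \cap K',
\end{equation*}
are pointwise bounded, and hence uniformly bounded. This means that $\eabs{\lam}^N\eabs{w}^N|Ve_\lam(w)|$ is bounded on $(\Lam \cap K') \times K$.

Cover $\rr{2d}\setminus\{0\}$ by finitely many closed cones of $\theta$-diameter less than $\ep/2$. If $\theta(\lam,w)\geq \ep$ and $\lam,w \neq 0$, then $\lam$ and $w$ lie in two disjoint cones of the cover, so the bound applies. The case $w=0$ follows from (L1), and the case $\lam=0$ from $e_0 \in \cS$. This proves (L2).
\end{proof}

For an open cone $\Gamma$, a number $M \geq 0$ and a function $\sigma: \Lam \cap \Gamma \to [0,\infty)$, we define a seminorm on $\cS$ by
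\begin{equation*}
p_{\Gamma,M,\sigma}(f) = \inf_c \Big( \sum_\lam |c_\lam| \, \sigma(\lam) + \Big\| f - \sum_\lam c_\lam e_\lam \Big\|_M \Big),
\end{equation*}
where $c$ runs over the finitely supported families on $\Lam \cap \Gamma$. It measures how well, and at what cost in the coefficients, $f$ is approximated by the elements indexed in $\Gamma$.

\begin{prop}\label{backward}
We have $WF_G(u) \subseteq WF_\cE(u)$ for all $u \in \cS'(\rr d)$ if and only if the following condition holds.
\begin{itemize}
\item[(R)] For each open cone $\Gamma$, each $M \geq 0$ and each rapidly decaying $\sigma$, the function $z \mapsto p_{\Gamma,M,\sigma}(\Pi(z)\psi)$ decays rapidly on every closed cone $K \subseteq \Gamma$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (R), and suppose that $\sigma(\lam)=|(u,e_\lam)|$ decays rapidly on $\Lam \cap \Gamma$. Choose $M$ such that $|(u,f)|\lesssim \| f \|_M$. Then $|(u,f)| \lesssim p_{\Gamma,M,\sigma}(f)$ for $f \in \cS$. Taking $f=\Pi(z)\psi$ we get $WF_G(u)\cap \Gamma=\emptyset$.

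Conversely, assume the inclusion. Write $p=p_{\Gamma,M,\sigma}$, and let $X$ be the Banach space of conjugate linear functionals on $\cS$ that are bounded with respect to $p$. Since $p \leq \| \cdot \|_M$ we have $X \subseteq \cS'$. Since $p(e_\lam) \leq \sigma(\lam)$ for $\lam \in \Lam \cap \Gamma$, each $u \in X$ has $WF_\cE(u)\cap \Gamma=\emptyset$, and so $Vu$ decays rapidly on $K$. By the Hahn--Banach and Banach--Steinhaus theorems,
\begin{equation*}
\sup_{z \in K} \, \eabs{z}^N p(\Pi(z)\psi) = \sup_{z \in K} \sup_{\| u \|_X \leq 1} \eabs{z}^N |Vu(z)| < \infty \quad \forall N \geq 0. \qedhere
\end{equation*}
\end{proof}

Together the two propositions give the characterization asked for in \cite{BJO}, in the Schwartz setting.

\begin{thm}\label{familychar}
The equality $WF_\cE(u)=WF_G(u)$ holds for all $u \in \cS'(\rr d)$ if and only if $\cE$ satisfies {\rm (L1)}, {\rm (L2)} and {\rm (R)}.
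\end{thm}

\section{The wave front set inclusion for symbols in $\cS'$}\label{operators}

\begin{defn}
Let $a \in \cS'(\rr{2d})$. The operator $a^w$ is \textit{microlocal} if it has a weak$^*$ continuous extension to $\cS'(\rr d)$ and $WF_G(a^wu)\subseteq WF_G(u)$ for all $u \in \cS'(\rr d)$.
\end{defn}

\begin{thm}\label{microlocalchar}
Let $a \in \cS'(\rr{2d})$. Then $a^w$ is microlocal if and only if \eqref{M1} and \eqref{M2} hold. In particular, the formal adjoint of a microlocal operator is microlocal.
\end{thm}

\begin{proof}
Put $e_z=\overline a^w \Pi(z)\psi$, so that $Ve_z(w)=\overline{k_a(z,w)}$. A weak$^*$ continuous extension of $a^w$ exists exactly when $\overline a^w$ maps $\cS$ into $\cS$, and it is then given by $(a^wu,f)=(u,\overline a^w f)$. In that case $\overline a^w$ is continuous on $\cS$ by the closed graph theorem. So for each $N$ there is $M$ with $\| e_z \|_N \lesssim \eabs{z}^M$, which is the second bound in \eqref{M1}. Conversely, that bound implies $\overline a^w \cS \subseteq \cS$, because \eqref{inversion} gives
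\begin{equation*}
V(\overline a^w f)(w) = (2\pi)^{-d}\int_{\rr{2d}} \overline{k_a(z,w)} \, Vf(z) \, dz, \quad f \in \cS.
\end{equation*}

When the extension exists we have $V(a^wu)(z)=(u,e_z)$. Hence $WF_G(a^wu)=WF_\cE(u)$ for the family $\cE=\{e_z\}_{z \in \rr{2d}}$. For this family, (L1) is the first bound in \eqref{M1} and (L2) is \eqref{M2}, so Proposition \ref{forward} gives the equivalence. The last claim holds since both conditions are symmetric in $z$ and $w$.
\end{proof}

The next result places the microlocal symbols between familiar classes. For $\delta \geq 0$ consider the estimates
\begin{equation}\label{deltaclass}
|\partial^\alpha a(z)| \leq C_\alpha \eabs{z}^{m+\delta|\alpha|} \quad \mbox{for some $m \geq 0$ and all $\alpha$}.
\end{equation}
They hold for all symbols in the H\"ormander classes $S^{m'}_{\rho,\delta}$ with $m' \in \ro$ and $\rho \geq 0$. Part (i) below also follows from the kernel theorem of \cite{Hormander,Wahlberg}, and we include it for comparison with part (ii).

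\begin{cor}\label{sandwich}
Let $a \in \cS'(\rr{2d})$.
\begin{itemize}
\item[(i)] If $WF_G(a)\subseteq \{ (Z,t\J Z): Z \neq 0, \ -2<t<2 \}$, then $a^w$ is microlocal. This holds in particular if $a$ satisfies \eqref{deltaclass} with $\delta<1$.
\item[(ii)] If $a^w$ is microlocal, then $WF_G(a)\subseteq \{ (Z,t\J Z): Z \neq 0, \ -2 \leq t \leq 2 \}$. Moreover $a$ is smooth and satisfies \eqref{deltaclass} with $\delta=1$.
\end{itemize}
\end{cor}

\begin{proof}
Under the change of variables in \eqref{gabormatrix}, the point $(Z,t\J Z)$ corresponds to $(z,w)=((1+t/2)Z,(1-t/2)Z)$. The function $k_a$ decays rapidly on each closed cone in $\rr{4d}\setminus\{0\}$ that misses the set corresponding to $WF_G(a)$.

(i) On that set $z$ and $w$ are positive multiples of each other, and by compactness their lengths are comparable. Thus $k_a$ decays rapidly where $\theta(z,w)\geq \ep$, and also outside a region in which $\eabs z \asymp \eabs w$. As $k_a$ is polynomially bounded, \eqref{M1} and \eqref{M2} follow. If \eqref{deltaclass} holds, integration by parts gives
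\begin{equation}\label{partialint}
|V_\Phi a(Z,\zeta)| \lesssim \eabs{Z}^{m+2n\delta}\eabs{\zeta}^{-2n}, \quad n=0,1,2,\dots.
\end{equation}
For $\delta<1$ this shows that $\zeta=0$ on $WF_G(a)$.

(ii) If $z,w \neq 0$ and $\theta(z,w)>0$, then by \eqref{M2} $k_a$ decays rapidly in a conic neighborhood of $(z,w)$. This proves the first claim.

If $|y|>2|Z|$, the vectors $Z \pm y/2$ have a negative inner product. So $k_a(Z+y/2,Z-y/2)$ decays rapidly in this region, by \eqref{M2}. Now $V_\Phi a(Z,\cdot)$ is the Fourier transform of $a \, \Phi(\cdot-Z)$. It decays rapidly by \eqref{gabormatrix}, so $a$ is smooth. Fourier inversion and Leibniz' rule at the point $Z$ yield
\begin{equation}\label{symbolbound}
|\partial^\alpha a(Z)| \lesssim \int_{\rr{2d}} \eabs{y}^{|\alpha|} \, |k_a(Z+y/2,Z-y/2)| \, dy.
\end{equation}
The integral over $|y|>2|Z|$ is bounded. If $|k_a(z,w)| \lesssim \eabs{(z,w)}^{m_0}$ with $m_0 \geq 0$, the remaining part is $O(\eabs{Z}^{m_0+2d+|\alpha|})$.
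\end{proof}

We turn to the right hand side of the inclusion. The following definition is equivalent to the one in the Introduction.

\begin{defn}
Let $a$ be a continuous function on $\rr{2d}$. A point $z_0 \neq 0$ lies outside $\Sigma(a)$ if for each $N \geq 0$ there is an open cone $\Gamma \ni z_0$, depending on $N$, such that $\sup_{z \in \Gamma}\eabs{z}^N|a(z)|<\infty$.
\end{defn}

Clearly $\overline{\Sigma(a)}\subseteq \conesupp(a)$. The cone $\Sigma(a)$ need not be closed, see Example \ref{exsigma}.

\begin{lem}\label{sigmamatrix}
Let $a^w$ be microlocal and $z_0 \neq 0$. Then $z_0 \notin \Sigma(a)$ if and only if for each $N \geq 0$ there is an open cone $\Gamma \ni z_0$ such that
\begin{equation}\label{localmatrix}
\sup_{z,w \in \Gamma} \eabs{z}^N\eabs{w}^N|k_a(z,w)|<\infty.
\end{equation}
\end{lem}

\begin{proof}
Suppose $|a|\lesssim \eabs{\cdot}^{-2N}$ on an open cone $\Gamma_1 \ni z_0$. Choose a convex open cone $\Gamma \ni z_0$ with $\overline\Gamma \subseteq \Gamma_1$, so narrow that $\langle z,w \rangle \geq 0$ for $z,w \in \Gamma$. For such $z,w$ the point $Z=(z+w)/2$ lies in $\Gamma$, and $\eabs z \eabs w \lesssim \eabs{Z}^2$. By \eqref{gabormatrix},
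\begin{equation*}
|k_a(z,w)| \lesssim \int_{\rr{2d}} |a(y)| \, e^{-|y-Z|^2} \, dy.
\end{equation*}
The integral over $\Gamma_1$ is $O(\eabs{Z}^{-2N})$. The rest decays rapidly by \eqref{angle}, since $a$ is polynomially bounded. This proves \eqref{localmatrix}.

Conversely, assume \eqref{localmatrix} with $N>2d$. Choose $0<\ep<1/2$ such that $\theta(z,z_0)<2\ep$ implies $z \in \Gamma$. Let $\theta(Z,z_0)<\ep$, and put $z=Z+y/2$ and $w=Z-y/2$. If $\theta(z,w)<\ep$, the direction of $Z$ lies on the short arc between the directions of $z$ and $w$, so $z,w \in \Gamma$ and \eqref{localmatrix} applies. Otherwise \eqref{M2} applies. In both cases $|k_a(z,w)|\lesssim \eabs{(Z,y)}^{-N}$. Now \eqref{symbolbound} gives $|a(Z)|\lesssim \eabs{Z}^{2d-N}$ for $\theta(Z,z_0)<\ep$.
\end{proof}

\begin{thm}\label{optimalinclusion}
If $a^w$ is microlocal, then
\begin{equation}\label{maininclusion}
WF_G(a^wu)\subseteq \overline{WF_G(u)\cap \Sigma(a)}, \quad u \in \cS'(\rr d).
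\end{equation}
For each closed cone $K$ there exists $u \in L^2(\rr d)$ such that
\begin{equation*}
WF_G(u)=K \quad \mbox{and} \quad WF_G(a^wu)=\overline{K \cap \Sigma(a)}.
\end{equation*}
\end{thm}

\begin{proof}
Let $\| u \|_{-m}<\infty$, and let $K_0$ be a closed cone disjoint from $WF_G(u)\cap \Sigma(a)$. Fix $N \geq m+2d+1$. We claim that each $z_0 \in K_0$ has a conic neighborhood on which $|V(a^wu)(z)|\lesssim \eabs{z}^{-N}$. If $z_0 \notin WF_G(u)$, this follows from microlocality. Otherwise $z_0 \notin \Sigma(a)$. Then \eqref{localmatrix} and \eqref{M2} give $|k_a(z,w)|\lesssim \eabs{z}^{-N}\eabs{w}^{-N}$ for all $z$ in a smaller cone around $z_0$ and all $w \in \rr{2d}$. By \eqref{duality} we get in this cone
\begin{equation*}
|V(a^wu)(z)| = |(u,\overline a^w \Pi(z)\psi)| \lesssim \| \overline a^w \Pi(z)\psi \|_N \lesssim \eabs{z}^{-N},
\end{equation*}
as claimed. By compactness the estimate holds on $K_0$. Since $N$ is arbitrary, $V(a^wu)$ decays rapidly on $K_0$. Every nonzero point outside the right hand side of \eqref{maininclusion} is interior to such a cone $K_0$, so \eqref{maininclusion} follows.

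For the second statement we may assume $K \neq \emptyset$. Let $\{\eta_i\}_{i \geq 1}$ be dense among the unit vectors of $K$. Let $\{\omega_j\}_{j \geq 1}$ be dense among the unit vectors of $K \cap \Sigma(a)$; this family is empty if $K \cap \Sigma(a)$ is.

Fix $j$. By Lemma \ref{sigmamatrix} there are $N$ and sequences $z_n$, $w_n$, whose directions tend to $\omega_j$, such that
\begin{equation*}
\eabs{z_n}^N\eabs{w_n}^N|k_a(z_n,w_n)|\geq n.
\end{equation*}
Using \eqref{M1} with $N+1$ in place of $N$ we obtain $n \eabs{w_n} \lesssim \eabs{z_n}^{M+N}$ for some $M \geq 0$. Hence $|z_n| \to \infty$, and $\eabs{w_n}$ is bounded by a power of $\eabs{z_n}$. Restoring the index $j$, we have found an exponent $N_j$ and sequences $z_{j,n}$, $w_{j,n}$ with
\begin{equation}\label{blowup}
\eabs{z_{j,n}}^{N_j}|k_a(z_{j,n},w_{j,n})| \to \infty, \quad n \to \infty.
\end{equation}
After discarding initial terms, $\theta(w_{j,n},\omega_j)<1/j$ for all $n$.

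Put $Y=K \cup \{w_{j,n}\}_{j,n}$. For each $\ep>0$, only finitely many points of $Y$ have $\theta$-distance at least $\ep$ from $K$. By Lemma \ref{packets}, the function $u_c=\sum_{w \in Y} c_w\Pi(w)\psi \in L^2$ satisfies $WF_G(u_c)\subseteq K$ for each $c \in \ell^1(Y)$. For each $i$ and each $j$, consider the sequences, indexed by $n$, of continuous functionals
\begin{equation*}
c \mapsto n \, Vu_c(n\eta_i), \qquad c \mapsto \eabs{z_{j,n}}^{N_j} V(a^wu_c)(z_{j,n}) = \eabs{z_{j,n}}^{N_j}\sum_{w \in Y}c_w k_a(z_{j,n},w).
\end{equation*}
Their norms tend to infinity, because $n \eta_i \in Y$ and because of \eqref{blowup}. By the Banach--Steinhaus theorem, each sequence is unbounded at all $c$ in a dense $G_\delta$ subset of $\ell^1(Y)$. By Baire's theorem there is one $c$ at which all these countably many sequences are unbounded.

For this $c$ we have $\eta_i \in WF_G(u_c)$ for all $i$, and $\omega_j \in WF_G(a^wu_c)$ for all $j$. Since wave front sets are closed cones, $WF_G(u_c)=K$ and $WF_G(a^wu_c)\supseteq \overline{K \cap \Sigma(a)}$. The opposite inclusion is \eqref{maininclusion}.
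\end{proof}

\section{Equality of $WF_\cE(u)$ and $WF_G(u)$ for frames and Gabor systems}\label{frames}

Recall that $\cE$ is a frame if $\sum_\lam |(f,e_\lam)|^2 \asymp \| f \|_{L^2}^2$ on $L^2(\rr d)$, and that it is tight if the two sides are proportional. We call $\cE$ \textit{tempered} if $\sum_{\lam \in \Lam}\eabs{\lam}^{-\nu}<\infty$ for some $\nu$, and each of the norms $\| e_\lam \|_N$ is polynomially bounded in $\lam$.

\begin{prop}\label{frameoperator}
Let $\cE$ be tempered and satisfy {\rm (L1)} and {\rm (L2)}. Then $Su=\sum_\lam (u,e_\lam)e_\lam$ defines an operator on $\cS$ and on $\cS'$, and
\begin{equation*}
WF_G(Su)\subseteq WF_\cE(u)\subseteq WF_G(u), \quad u \in \cS'(\rr d).
\end{equation*}
Consequently, a tempered tight frame satisfies $WF_\cE(u)=WF_G(u)$ for all $u$ if and only if it satisfies {\rm (L1)} and {\rm (L2)}.
\end{prop}

\begin{proof}
The coefficients of $f \in \cS$ decay rapidly by (L1), and those of $u \in \cS'$ are polynomially bounded by \eqref{duality}. So the series converge in $\cS$ and in $\cS'$ respectively, and $(Su,f)=(u,Sf)$.

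Let $(u,e_\lam)$ decay rapidly on $\Lam \cap \Gamma$, where $\Gamma$ is an open cone. Then $\sum_{\lam \in \Gamma}(u,e_\lam)e_\lam \in \cS$. By (L2), the sum $\sum_{\lam \notin \Gamma}(u,e_\lam)Ve_\lam(z)$ decays rapidly on each closed cone in $\Gamma$. This proves the first inclusion, and the second is Proposition \ref{forward}. For a tight frame, $S$ is a positive multiple of the identity.
\end{proof}

For general frames, (L1) and (L2) do not suffice, and we need localization at the scale \eqref{introscale}. Put
\begin{equation*}
h(z)=\frac{\eabs z}{\log(2+|z|)}.
\end{equation*}
The proof below adapts the classical argument for the decay of inverses of band matrices, cf. \cite{DMS}.

\begin{thm}\label{logframe}
Let $\cE \subseteq \cS(\rr d)$ be a frame, with $\sum_{\lam \in \Lam}\eabs{\lam}^{-\nu}<\infty$ for some $\nu \geq 0$. Suppose that for each $\ep>0$
\begin{equation}\label{loglocal}
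Ve_\lam(w) \ \mbox{decays rapidly on} \ \{(\lam,w): |w-\lam|\geq \ep h(\lam)\}.
\end{equation}
Then $WF_\cE(u)=WF_G(u)$ for all $u \in \cS'(\rr d)$.
\end{thm}

\begin{proof}
Let $b$ be an upper frame bound. Then $|Ve_\lam(w)|\leq \| e_\lam \|_{L^2}\leq \sqrt b$. If $|w-\lam|<h(\lam)/4$, then $\eabs w \asymp \eabs \lam$ and $h(w) \asymp h(\lam)$. Hence \eqref{loglocal} gives
\begin{equation}\label{ratio}
|Ve_\lam(w)|\lesssim \min\Big( \frac{\eabs \lam}{\eabs w},\frac{\eabs w}{\eabs \lam} \Big)^N \quad \forall N \geq 0.
\end{equation}
So $\cE$ is tempered and satisfies (L1). It satisfies (L2) by \eqref{angle} and \eqref{loglocal}. By Proposition \ref{frameoperator} it remains to prove $WF_G(u)\subseteq WF_G(Su)$.

The operator $T=I-S/b$ has $L^2$ norm at most $q$ for some $0<q<1$. Its Gabor matrix $t(z,w)=(T\Pi(w)\psi,\Pi(z)\psi)$ satisfies
\begin{equation*}
|t(z,w)|\leq e^{-|z-w|^2/4}+b^{-1}\sum_\lam |Ve_\lam(z)| \, |Ve_\lam(w)|.
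\end{equation*}
We claim that for each $\ep>0$
\begin{equation}\label{tdecay}
t \ \mbox{decays rapidly on} \ \{ (z,w): |z-w|\geq \ep h(z) \}.
\end{equation}
For the Gaussian term this is clear. Choose $0<\ep'<1/4$ so small that $|z-\lam|<\ep'h(\lam)$ implies $2\ep'h(\lam)\leq \ep h(z)$. For $(z,w)$ in the set \eqref{tdecay} and any $\lam$, at least one of $|z-\lam|$ and $|w-\lam|$ is then at least $\ep'h(\lam)$. Apply \eqref{loglocal} to the corresponding factor and \eqref{ratio} to the other. The term with index $\lam$ is then $O(\eabs{\lam}^{-\nu}\eabs{z}^{-N}\eabs{w}^{-N})$ for every $N$, which proves \eqref{tdecay}.

By \eqref{inversion} we have, for $u \in \cS'$,
\begin{equation}\label{fixedpoint}
Vu=b^{-1}V(Su)+\mathcal T Vu, \qquad \mathcal T F(z)=(2\pi)^{-d}\int_{\rr{2d}} t(z,w)F(w) \, dw.
\end{equation}
Since $(2\pi)^{-d/2}V$ is an isometry on $L^2$, the norm of $\mathcal T$ on $L^2(\rr{2d})$ is at most $q$.

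Let $\| u \|_{-m}<\infty$ with $m \geq 0$. Suppose that $V(Su)$ decays rapidly on an open cone $\Gamma$, and let $K \subseteq \Gamma$ be a closed cone. Choose $0<\eta<1/2$ such that $B(z,\eta|z|)\subseteq \Gamma$ for all $z \in K$. Given $N \geq 0$, choose $L$ with $L\log(1/q)\geq N+m+d$. For $z \in K$ with $R=|z|$ large, put
\begin{equation*}
n=\lceil L \log R \rceil, \qquad B_j=B\Big(z,\frac{j\eta R}{n+1}\Big), \quad 1 \leq j \leq n+1.
\end{equation*}
If $z' \in B_j$ and $w \notin B_{j+1}$, then $|z'-w|\geq \ep h(z')$ with $\ep>0$ depending only on $\eta$ and $L$. We split the integral in \eqref{fixedpoint} into $B_{j+1}$ and its complement, and use \eqref{tdecay} on the latter. This gives
\begin{equation*}
\| Vu \|_{L^2(B_j)} \leq q \, \| Vu \|_{L^2(B_{j+1})}+CR^{-N}, \quad 1 \leq j \leq n,
\end{equation*}
with $C$ independent of $z$ and $j$. Iterating,
\begin{equation*}
\| Vu \|_{L^2(B_1)} \lesssim q^n R^{m+d}+R^{-N} \lesssim R^{-N}.
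\end{equation*}
Finally $|Vu(z)|\lesssim \int |Vu(w)| \, e^{-|z-w|^2/4} \, dw$ by \eqref{inversion}, and the radius of $B_1$ is comparable to $R/\log R$. So $|Vu(z)|\lesssim R^{-N}$, and we conclude that $WF_G(u)\cap \Gamma=\emptyset$.
\end{proof}

The first part of the next result can also be derived from the theory of localized frames \cite{FG}. For the second we use a theorem of Gr\"ochenig \cite{Grochenig3}: if $\fy \in \cS$, $\Lam$ is a full rank lattice and $\{\Pi(\lam)\fy\}_{\lam \in \Lam}$ is not a frame, then there is a nonzero $v \in \cS'$ with bounded STFT such that $V_\fy v=0$ on $\Lam$.

\begin{cor}\label{gaborsystems}
Let $\fy \in \cS(\rr d)\setminus\{0\}$, $\Lam \subseteq \rr{2d}$ and $\cE=\{\Pi(\lam)\fy\}_{\lam \in \Lam}$.
\begin{itemize}
\item[(i)] If $\cE$ is a frame, then $WF_\cE(u)=WF_G(u)$ for all $u \in \cS'(\rr d)$.
\item[(ii)] If $\Lam$ is a full rank lattice and $\cE$ is not a frame, then there is $u \in \cS'\setminus \cS$ with $WF_\cE(u)=\emptyset$.
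\end{itemize}
\end{cor}

\begin{proof}
(i) Testing the upper frame bound on $\Pi(z)\fy$ shows that the number of points of $\Lam$ in a unit ball is uniformly bounded. Moreover $|Ve_\lam(w)|=|V\fy(w-\lam)|$, so Theorem \ref{logframe} applies.

(ii) Take $v$ as above. If $v \notin \cS$, let $u=v$. If $v \in \cS$, let $u=\sum_{n \geq 1}\Pi(2^n\lam_0)v$ with $0 \neq \lam_0 \in \Lam$. Then $V_\fy u=0$ on $\Lam$. On the other hand $|Vu(2^n\lam_0+w)|\to |Vv(w)|$ for each $w$, so $u \notin \cS$.
\end{proof}

We now show that the frame property is far from necessary when $\Lam$ is not a lattice. Put $\ell(z)=(\log(2+|z|))^{1/2}$ and
\begin{equation*}
D(\Lam)=\liminf_{C \to \infty} \ \liminf_{|z|\to \infty} \ \frac{\#\big(\Lam \cap B(z,C\ell(z))\big)}{\operatorname{vol} B(z,C\ell(z))}.
\end{equation*}
A set is \textit{separated} if the distances between its distinct points have a positive lower bound.

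\begin{thm}\label{density}
Let $\Lam \subseteq \rr{2d}$ and $\cE=\{\Pi(\lam)\psi\}_{\lam \in \Lam}$.
\begin{itemize}
\item[(i)] If $D(\Lam)<(2\pi)^{-d}$, then there is $u \in \cS'\setminus \cS$ with $WF_\cE(u)=\emptyset$.
\item[(ii)] If $d=1$ and $\Lam$ contains a separated set $\Lam'$ with $D(\Lam')>(2\pi)^{-1}$, then $WF_\cE(u)=WF_G(u)$ for all $u \in \cS'(\ro)$.
\end{itemize}
\end{thm}

Part (i) is a dimension count in the spirit of Landau \cite{Landau}. Part (ii) rests on Jensen's formula, as in \cite{SeipW}, but here the function is only small on $\Lam$ and does not vanish there.

\begin{proof}
Identify $(x,\xi)$ with $x-i\xi \in \mathbb C^d$. By the Bargmann transform \cite[Section~3.4]{Grochenig1}, for each $f \in \cS'$ there is an entire function $F$ with
\begin{equation}\label{bargmann}
|Vf(w)|=|F(w)| \, e^{-|w|^2/4}.
\end{equation}
Every polynomial $F$ arises in this way from a finite sum of Hermite functions.

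(i) Choose $0<\tau<1$ with $D(\Lam)<\tau^{2d}(2\pi)^{-d}$. There are $C_j \to \infty$ and points $z_j$ with $|z_1| \geq 1$ and $|z_{j+1}|\geq 4|z_j|$, such that $r_j=C_j\ell(z_j)\leq |z_j|/2$ and the disjoint balls $B_j=B(z_j,r_j)$ satisfy
\begin{equation*}
\#(\Lam \cap B_j)<\tau^{2d}(2\pi)^{-d}\operatorname{vol} B_j=\frac{(\rho_j^2/2)^d}{d!}, \qquad \rho_j=\tau r_j.
\end{equation*}
The polynomials on $\mathbb C^d$ of degree at most $n=\lfloor \rho_j^2/2 \rfloor$ form a space of dimension $\binom{n+d}{d}\geq (\rho_j^2/2)^d/d!$. So one of them, $P_j \neq 0$, vanishes on $(\Lam \cap B_j)-z_j$. Let $f_j \in \cS$ correspond to $P_j$, normalized by $\sup |Vf_j|=1$.

For $|w|\geq \rho_j$, the maximum principle on the complex line through $w$ gives $|P_j(w)|\leq (|w|/\rho_j)^n e^{\rho_j^2/4}$. Since $\log s \leq s-1$, it follows that
\begin{equation*}
|Vf_j(w)|\leq e^{-(|w|-\rho_j)^2/4}, \quad |w|\geq \rho_j.
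\end{equation*}
Thus $|Vf_j|$ attains the value $1$ at a point of modulus at most $\rho_j$. With $c=(1-\tau)^2/8$ we also get
\begin{equation*}
|Vf_j(w)|\leq e^{-2c|w|^2} \leq (2+|z_j|)^{-cC_j^2}e^{-c|w|^2}, \quad |w|\geq r_j.
\end{equation*}
The function $G(w)=\sum_j(2+|z_j|)^{-cC_j^2}e^{-c|w-z_j|^2}$ decays rapidly, because $C_j \to \infty$.

Put $u=\sum_j \Pi(z_j)f_j$. The sum of the moduli of the STFTs is at most $1+G$, so $u \in \cS'$. On $\Lam$ we have $|Vu|\leq G$, so $WF_\cE(u)=\emptyset$. Each $B_j$ contains a point where $|Vu|\geq 1-G$, so $u \notin \cS$.

(ii) The inclusion $WF_\cE(u)\subseteq WF_G(u)$ is trivial. Let $n_z(t)=\#(\Lam' \cap B(z,t))$, and take $(2\pi)^{-1}<D'<D(\Lam')$. There is $C_0$ such that $\liminf_{|z| \to \infty} n_z(C\ell(z))/\ell(z)^2 \geq \pi D'C^2$ for all $C \geq C_0$. By Fatou's lemma,
\begin{equation*}
\liminf_{|z|\to \infty} \frac1{\ell(z)^2}\int_0^{C_1\ell(z)}\frac{n_z(t)}{t} \, dt \geq \frac{\pi D'}2 (C_1^2-C_0^2)>\frac{C_1^2}4+1,
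\end{equation*}
where we fix $C_1$ so large that the last inequality holds. Put $\rho=C_1\ell(z)$ and $E=(\Lam'-z)\cap B(0,\rho)$. For large $|z|$ we obtain
\begin{equation}\label{jensensum}
\prod_{\mu \in E}\frac{|\mu|}\rho = \exp\Big( -\int_0^\rho \frac{n_z(t)}t \, dt \Big) \leq \frac{e^{-\rho^2/4}}{2+|z|}.
\end{equation}

Let $F$ correspond to $f=\Pi(-z)u$ in \eqref{bargmann}, and let $P$ be the Lagrange polynomial that interpolates $F$ on $E$. Let $\beta>0$ be the separation constant of $\Lam'$. By comparing areas, the $j$th nearest neighbor in $E$ of a point of $E$ lies at distance at least $\beta \sqrt j/3$ from it. On $|w|\leq \rho$, each fundamental Lagrange polynomial is therefore bounded by
\begin{equation*}
\frac{(6\rho/\beta)^n}{\sqrt{n!}} \leq e^{18\rho^2/\beta^2}, \quad n=\#E-1.
\end{equation*}
We have $\#E \lesssim \rho^2$ and $e^{\rho^2}=(2+|z|)^{C_1^2}$. So there is $s_0$, independent of $z$, such that
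\begin{equation*}
\max_{|w|\leq \rho}|P(w)| \lesssim \eabs{z}^{s_0}\max_{\mu \in E}|Vu(z+\mu)|.
\end{equation*}
Since $F-P$ vanishes on $E$, Jensen's formula gives
\begin{equation*}
|F(0)-P(0)|\leq \max_{|w|=\rho}|F(w)-P(w)| \, \prod_{\mu \in E}\frac{|\mu|}\rho.
\end{equation*}
Together with \eqref{bargmann} and \eqref{jensensum}, this yields for large $|z|$
\begin{equation}\label{gain}
|Vu(z)| \lesssim \eabs{z}^{-1}\max_{|w-z|\leq \rho}|Vu(w)|+\eabs{z}^{s_0}\max_{\lam \in \Lam' \cap B(z,\rho)}|Vu(\lam)|.
\end{equation}

Now let $Vu$ decay rapidly on $\Lam \cap \Gamma$, where $\Gamma$ is an open cone. Suppose that $|Vu|\lesssim \eabs{\cdot}^s$ on every closed cone in $\Gamma$, which is true for some $s$. Since $\rho=o(|z|)$, \eqref{gain} shows that the same is true with $s-1$ in place of $s$. By induction $WF_G(u)\cap \Gamma=\emptyset$.
\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{exsigma}
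We compare Theorem \ref{optimalinclusion} with \eqref{RWinclusion}. Let $\omega_j \neq \omega$ be unit vectors with $\omega_j \to \omega$. Choose $\chi_j \in S_{0,0}^0$ with $0 \leq \chi_j \leq 1$, equal to one at $t\omega_j$ for $t \geq 1$, and vanishing on some open cone around $\omega$. If the numbers $0<\ep_j \leq 2^{-j}$ are small enough, then
\begin{equation*}
a=\sum_{j \geq 1}\ep_j\eabs{\cdot}^{-j}\chi_j \in S_{0,0}^0.
\end{equation*}
Each $\omega_j$ lies in $\Sigma(a)$. However $\omega \notin \Sigma(a)$, because $|a|\leq \eabs{\cdot}^{-N}$ on a cone around $\omega$ where $\chi_1,\dots,\chi_N$ vanish. So $a^wu \in \cS$ whenever $WF_G(u)$ is the ray through $\omega$. This does not follow from \eqref{RWinclusion}, even if $\conesupp(a)$ is replaced there by the smaller set $\overline{\Sigma(a)}$.
\end{example}

\begin{example}\label{exkernel}
Microlocality is not determined by $WF_G(a)$. For a unit vector $\omega$, define symbols $a_1$ and $a_2$ by
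\begin{equation*}
a_1^wf=\sum_{n \geq 1}(f,\Pi(2^n\omega)\psi) \, \Pi(4^n\omega)\psi, \qquad a_2^wf=(f,\psi)\sum_{n \geq 1}\Pi(4^n\omega)\psi.
\end{equation*}
The operator $a_2^w$ is not microlocal, since $a_2^w\psi \notin \cS$. For $a_1$ we have
\begin{equation*}
|k_{a_1}(z,w)|\leq \sum_n g_n(z,w), \qquad g_n(z,w)=e^{-|z-4^n\omega|^2/4-|w-2^n\omega|^2/4}.
\end{equation*}
This gives \eqref{M1} with $M=2N+1$. If $\theta(z,w)\geq \ep$, then one of $\theta(z,\omega)$ and $\theta(w,\omega)$ is at least $\ep/2$. By \eqref{angle} we then have $g_n \leq e^{-c4^n}g_n^{1/2}$ for some $c>0$, and \eqref{M2} follows. So $a_1^w$ is microlocal.

Both Gabor matrices decay rapidly on closed cones that do not contain $(\omega,0)$. Also $|k_{a_1}(4^n\omega,2^n\omega)|\to 1$ and $|k_{a_2}(4^n\omega,0)|\to 1$. By \eqref{gabormatrix},
\begin{equation*}
WF_G(a_1)=WF_G(a_2)=\{ (s\omega,2s\J\omega): s>0 \}.
\end{equation*}
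The two Schwartz kernels likewise have the same Gabor wave front set, and it violates the hypothesis of the kernel theorem. By \eqref{partialint}, $a_1$ satisfies \eqref{deltaclass} for no $\delta<1$.

On the other hand, \eqref{deltaclass} with $\delta=1$ does not imply microlocality. For $d=1$, the operator with symbol $e^{ix^2/2}$ maps $1$ to $e^{ix^2/2}$, and these two functions have disjoint nonempty Gabor wave front sets \cite[Section~6]{RW}. For the classical wave front set, the failure at $\delta=1$ goes back to Parenti and Rodino \cite{PR}.
\end{example}

\begin{example}\label{exlog}
Theorem \ref{logframe} fails if \eqref{loglocal} is assumed for only one $\ep>0$, however small. Fix $\kappa>0$ and orthonormal vectors $\omega,\omega' \in \rr{2d}$. For $n \geq 1$ put $R_n=2^n$, $J_n=\lceil \kappa^{-1}\log R_n \rceil$, and
\begin{equation*}
z_{n,j}=R_n\big( \cos(j/J_n) \, \omega+\sin(j/J_n) \, \omega' \big), \quad \psi_{n,j}=\Pi(z_{n,j})\psi, \quad 0 \leq j \leq J_n.
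\end{equation*}
The distance from $z_{n,j}$ to the other points is at least a constant times $R_n/n$. Hence
\begin{equation*}
Uf=\sum_n\sum_{j<J_n}(f,\psi_{n,j}) \, \psi_{n,j+1}
\end{equation*}
is bounded on $L^2$. Choose $0<q<1$ with $q\| U \|<1$. Let $\Lam=\alpha\zz{2d}$, with $\alpha$ so small that $\{\Pi(\lam)\psi\}_{\lam \in \Lam}$ is a frame. Then the functions $e_\lam=(I-qU^*)\Pi(\lam)\psi \in \cS$ form a frame $\cE$, and
\begin{equation*}
|Ve_\lam(w)|\leq e^{-|w-\lam|^2/4}+\sum_n\sum_{j<J_n} e^{-|\lam-z_{n,j+1}|^2/4-|w-z_{n,j}|^2/4}.
\end{equation*}
We have $|z_{n,j+1}-z_{n,j}|\leq \kappa R_n/\log R_n$. So if $|w-\lam|\geq 2\kappa h(\lam)$ and $n$ is large, one of the two distances in the last exponent is at least $R_n^{1/2}$. This gives \eqref{loglocal} with $\ep=2\kappa$. As in the proof of Theorem \ref{logframe}, $\cE$ is then tempered and satisfies (L1) and (L2).

Let $u=\sum_n\sum_{j \leq J_n}q^j\psi_{n,j} \in \cS'$. Then $(u,\psi_{n,j})=q^j+O(e^{-R_n})$, and therefore
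\begin{equation*}
(I-qU)u-\sum_n\psi_{n,0} \in \cS.
\end{equation*}
Since $(u,e_\lam)=V((I-qU)u)(\lam)$, Lemma \ref{packets} shows that $WF_\cE(u)$ is contained in the ray through $\omega$. But for large $n$
\begin{equation*}
|Vu(z_{n,J_n})|\geq q^{J_n}/2 \geq (q/2) \, R_n^{-\kappa^{-1}\log(1/q)},
\end{equation*}
so $(\cos 1) \, \omega+(\sin 1) \, \omega' \in WF_G(u)$. In particular, condition (R) in Theorem \ref{familychar} cannot be omitted for frames.
\end{example}

\begin{example}
Both outcomes occur at the critical density in Theorem \ref{density}. Let $d=1$. By \cite{Lyubarskii,Seip,SeipW}, the Gaussian system on $\alpha \zz 2$ is a frame exactly when $\alpha<\sqrt{2\pi}$. So by Corollary \ref{gaborsystems} the lattice $\sqrt{2\pi} \, \zz 2$ does not recover $WF_G$.

Now let $\Lam_j=\alpha_j\zz 2$, where $1 \leq \alpha_j<\sqrt{2\pi}$ and $\alpha_j \to \sqrt{2\pi}$. The canonical dual window $\gamma_j$ is in $\cS$, and $u=\sum_{\lam \in \Lam_j}Vu(\lam)\Pi(\lam)\gamma_j$ for $u \in \cS'$, see \cite[Section~2]{RW}. Choose $R_j \geq \| \gamma_j \|_j$ with $R_{j+1}\geq 16R_j$, and put
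\begin{equation*}
\Lam=\bigcup_j \ \{ \lam \in \Lam_j: R_j/2 \leq |\lam|\leq 2R_{j+1} \}.
\end{equation*}
Then $D(\Lam)=(2\pi)^{-1}$. For $R_j \leq |z|\leq R_{j+1}$ the expansion gives
\begin{equation*}
|Vu(z)|\leq |z|\sum_{\lam \in \Lam_j}|Vu(\lam)| \, \eabs{z-\lam}^{-j}.
\end{equation*}
Suppose that $Vu$ decays rapidly on $\Lam \cap \Gamma$, and let $z$ lie in a closed cone in $\Gamma$. For a small fixed $\eta>0$, the terms with $|\lam-z|\leq \eta|z|$ have $\lam \in \Lam \cap \Gamma$, so their sum decays rapidly. The sum of the other terms decays rapidly because $j \to \infty$ as $|z|\to \infty$. Hence this set does recover $WF_G$.
\end{example}

\begin{example}
Let $\Lam \subseteq \rr 2$ be a Poisson process of intensity $\kappa$. Almost surely it has arbitrarily large holes, so $\cE=\{\Pi(\lam)\psi\}_{\lam \in \Lam}$ is not a frame. Nevertheless, if $\kappa>(2\pi)^{-1}$, then almost surely $WF_\cE(u)=WF_G(u)$ for all $u \in \cS'(\ro)$.

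To see this, tile the plane by squares of side $\beta<1$. In each of them select one point of $\Lam$ from the concentric square of side $\beta(1-\beta)$, if there is one. The selected set $\Lam'$ is separated. The squares contribute independently, each with probability $p=1-e^{-\kappa\beta^2(1-\beta)^2}$. Fix $\beta$ and $D'$ such that $p/\beta^2>D'>(2\pi)^{-1}$. By Hoeffding's inequality, for large $|z|$,
\begin{equation*}
\mathbb P\Big( \#\big(\Lam' \cap B(z,C\ell(z))\big)<\pi D'C^2\ell(z)^2 \Big) \leq (2+|z|)^{-cC^2},
\end{equation*}
with $c>0$ independent of $C$. For each large integer $C$ this is summable over $z \in \zz 2$. The Borel--Cantelli lemma gives $D(\Lam')\geq D'$ almost surely, and Theorem \ref{density} (ii) applies.

If instead $\kappa<(2\pi)^{-1}$, the weak law of large numbers gives $D(\Lam)\leq \kappa$ almost surely. The equality then fails by Theorem \ref{density} (i).
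\end{example}

\end{document}
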